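# Coexistence of Lag and Anticipating Synchronization and Selection of the Anticipating Time in Two Coupled Semiconductor Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two bi-directionally coupled semiconductor lasers, one of which has an external cavity, are studied analytically. Near the lasing threshold of the coupled system, every solution of the Lang–Kobayashi equations is proved to be lag synchronized and anticipating synchronized at once, uniformly in time and in the delays. The errors at the different shifts are, to leading order, known multiples of one signal. The flight time is therefore favoured as the anticipating time when the product of the coupling strengths exceeds twice the squared feedback rate. Otherwise the difference of the two delays is favoured. Attracting states and chaotic states are constructed on which this rule gives the global minimum of the anticipation error.

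PACS numbers: 05.45.Xt, 42.55.Px, 42.65.Sf

## I. Introduction

Coupled chaotic systems can synchronize [1]. Semiconductor lasers are a standard setting for this effect, and the travel time of light usually puts a shift between their outputs [2].

Voss showed that a driven system can run ahead of its driver [3]. For one-way coupled lasers Masoller obtained the anticipating time $\tau-\tau_c$, where $\tau$ is the round-trip time of the master's external cavity and $\tau_c$ is the flight time [4]. An experiment with two-way coupling gave $\tau_c$ instead [5]. Wu and Zhu simulated the two-way arrangement and found that lag and anticipation coexist [6]. They also found that each of the two times occurs in its own parameter zone, and that the zones are unchanged when the coupling strengths are exchanged.

Exact anticipation by $\tau_c$ is possible for specially mismatched cavity losses, for instance when $\tau=2\tau_c$ [7]. Later studies treated detuning [8], unequal coupling delays [9] and the exchange of the leader and laggard roles [10,11]. Correlations of delay-coupled elements have been calculated in linear stochastic models [12]. The work closest in method is the formal reduction of delay equations near threshold to Ginzburg–Landau equations [13,14]. It shows that patterns drift, and the shifts found below express such a drift. To our knowledge, none of these works gives a criterion that selects the anticipating time of a nonlinear solution.

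In this paper three results are proved for the model of [6].

(1) Near the threshold of the coupled system, all solutions show both kinds of synchronization, for all delays and optical phases.

(2) The two zones are separated by $\eta_{ms}\eta_{sm}=2\gamma^2$, where $\eta_{ms},\eta_{sm}$ are the coupling strengths and $\gamma$ is the feedback rate. Longer anticipating times can be more accurate, and they follow a continued fraction.

(3) There are attracting states and chaotic states on which this rule locates the global minimum of the quality function of [6] over a whole interval of positive shifts.

The results are asymptotic in the distance from threshold, and the pump value simulated in [6] lies outside their range. Turbulence just above threshold has been seen numerically in a related laser model [14]. The chaotic set constructed here is not claimed to attract.

## II. Theoretical Model

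As in the simulations of [6], the lasers are identical and free of noise:

$$\dot E_m=k(1+i\alpha)(G_m-1)E_m+\eta_{sm}e^{-i\psi_c}E_s(t-\tau_c)+\gamma e^{-i\psi}E_m(t-\tau),\tag{1}$$

$$\dot E_s=k(1+i\alpha)(G_s-1)E_s+\eta_{ms}e^{-i\psi_c}E_m(t-\tau_c),\tag{2}$$

$$\tau_n\dot N_i=j-N_i-G_iI_i,\qquad G_i=\frac{N_i}{1+\epsilon I_i},\qquad I_i=|E_i|^2 .\tag{3}$$

Here $i=m,s$ labels master and slave, $k$ is the cavity loss, $\alpha$ the linewidth enhancement factor, $\epsilon>0$ the gain saturation, $j$ the pump and $\tau_n$ the carrier lifetime. All rates and delays are positive, and $N_i(0)\ge0$. The optical phases $\psi,\psi_c$ are treated as free parameters, as is usual for long delays [15].

Define

$$g=\tfrac12\Big(\gamma+\sqrt{\gamma^2+4\eta_{ms}\eta_{sm}}\Big),\qquad p=\frac\gamma g,\qquad q=\frac{\eta_{ms}\eta_{sm}}{g^2},\qquad \kappa=\frac{\eta_{ms}}g .$$

Then $p+q=1$. These two numbers are the gains of the loop through the mirror and of the loop through the slave. We assume $k>g$. The threshold of the coupled system and the distance from it are

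$$j_{th}=1-g/k,\qquad \delta=k(j-j_{th})/g>0 .$$

From now on time is measured in units of $1/g$. Put $E_m(t)=e^{-i\alpha t}A(t)$ and $E_s(t+\tau_c)=\kappa e^{-i\psi_c-i\alpha t}C(t)$, and write $T_sF(t)=F(t-s)$. Equations (1) and (2) become

$$\dot A+A=pUA+qVC+f_mA,\qquad \dot C+C=A+f_sC .\tag{4}$$

Here $U=e^{i\phi_1}T_\tau$ and $V=e^{i\phi_2}T_{2\tau_c}$, with $\phi_1=\alpha\tau-\psi$ and $\phi_2=2\alpha\tau_c-2\psi_c$. Also $f_i=(1+i\alpha)k(G_i-j_{th})/g$, with $G_s$ taken at time $t+\tau_c$.

We write $\|F\|=\limsup_{t\to\infty}|F(t)|$. Time averages $\langle\cdot\rangle$ are taken along any sequence of averaging times for which they converge.

**Lemma 1.** *Every solution is bounded, and*

$$\|f_m\|,\ \|f_s\|\le\sqrt{1+\alpha^2}\,\Big(1+\frac1\epsilon\Big)\max(\kappa^2,\kappa^{-2})\,\frac{j}{j_{th}}\,\delta .\tag{5}$$

*Proof.* Equation (3) gives $N_i\ge0$ and $\|N_i\|\le j$. Fix $j'>j$ and let $\rho^2=\max(1,\kappa^{-2})(j'-j_{th})/(\epsilon j_{th})$. At late times $|A|>\rho$ implies $\operatorname{Re}f_m<0$, and $|C|>\rho$ implies $\operatorname{Re}f_s<0$. By (4),

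$$\tfrac{d}{dt}|A|\le(\operatorname{Re}f_m-1)|A|+p|UA|+q|VC|,\qquad \tfrac{d}{dt}|C|\le(\operatorname{Re}f_s-1)|C|+|A| .$$

So $\max(|A|,|C|)$ cannot set a new record above $\rho$, and the solution is bounded.

Take a sequence of times along which one modulus tends to $\max(\|A\|,\|C\|)$ and its derivative tends to zero. The same inequalities show that this limit is at most $\rho$. Letting $j'\to j$ gives

$$\|I_i\|\le I_*:=\max(\kappa^2,\kappa^{-2})\frac{j-j_{th}}{\epsilon j_{th}}.$$

Equation (3) now yields $\|j-N_i\|\le jI_*$. Hence $G_i$ lies asymptotically between $j-(1+\epsilon)jI_*$ and $j$. This interval contains $j_{th}$, and (5) follows. ∎

## III. Coexistence of the two kinds of synchronization

An energy balance already shows the coexistence. Form $\frac{d}{dt}(|A|^2+q|C|^2)$ from (4), complete the squares and average. Since $\limsup\operatorname{Re}f_i\le\delta$,

$$p\langle|A-UA|^2\rangle+q\langle|A-VC|^2\rangle+q\langle|A-C|^2\rangle\le2\delta\,\langle|A|^2+q|C|^2\rangle .\tag{6}$$

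The second term is the error of anticipation by $\tau_c$, and the third is the error of lag by $\tau_c$.

A finer statement is needed to compare different shifts. For integers $a,b$ let

$$\theta_{ab}=a(\tau+1)+b(2\tau_c+2)-(\tau_c+1),\qquad d_{ab}=bp-aq .\tag{7}$$

The added units are the response times of the lasers. We compare $I_s(t-\theta)$ with $I_m(t)$, so $\theta>0$ means anticipation. The lag is $\theta_{00}=-\tau_c-1$. The two disputed anticipating times are $\theta_{01}=\tau_c+1$ and $\theta_{10}=\tau-\tau_c$.

**Theorem 1.** *Let a solution satisfy $\|f_m\|,\|f_s\|\le\Lambda$ with $0<\Lambda\le\frac12$. There are real functions $u,v$ with $\|u\|,\|v\|\le20\sqrt{\Lambda/(pq)}\,\|I_m\|$ such that, for $|a|,|b|,|s|\le n_0$,*

$$\big\|\kappa^{-2}I_s(t-\theta_{ab}-s)-I_m(t)-d_{ab}\,u(t)-s\,v(t)\big\|\le c\,\Lambda\ln(1/\Lambda)\,\|I_m\| .\tag{8}$$

*The functions $u,v$ do not depend on $a,b,s$. The constant $c$ depends only on $p$ and $n_0$.*

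By Lemma 1, for small $\delta$ the theorem applies to every solution, with $\Lambda=O(\delta)$. The relative lag error is then $O(\delta\ln(1/\delta))$ and the relative anticipation errors are $O(\sqrt\delta)$. These bounds hold at all late times, so they also exclude bursts of desynchronization.

*Proof.* Let $R=\int_0^\infty e^{-s}T_s\,ds$, and put

$$X=RU,\qquad Y=R^2V,\qquad M=pX+qY,\qquad Z=Y-X,\qquad H=R-1 .$$

All operators used below are convolutions with finite measures, so they commute. If $|B|$ is the total variation of the measure, then $\|BF\|\le|B|\,\|F\|$.

Extend the solution by zero to times before its initial history. Up to terms that decay in time, (4) gives

$$C=RA+R(f_sC),\qquad A=MA+F,\qquad F=R(f_mA)+qY(f_sC).\tag{9}$$

Thus $\|C\|\le2\|A\|$ and $\|F\|\le3\Lambda\|A\|$.

*Smoothing.* The operator $M$ is one step of a random walk between the two loops. We use difference estimates of the kind familiar for random walks [16]:

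$$|ZM^n|,\ |HM^n|\le[pq(n+1)]^{-1/2}.\tag{10}$$

For the first, the binomial theorem gives

$$ZM^n=\sum_{l=0}^{n+1}\binom{n+1}{l}p^{n+1-l}q^l\,\frac{l-(n+1)q}{(n+1)pq}\,X^{n+1-l}Y^l .$$

Now apply the Cauchy–Schwarz inequality and the binomial variance $(n+1)pq$.

For the second, $M^n$ is $R^n$ times a measure of total variation at most one. For $n\ge1$, $R^n$ has the gamma density with mean and variance $n$. The density of $HR^n$ is that density multiplied by $(t-n)/n$, so $|HR^n|\le n^{-1/2}$. Together with $|H|\le2$ and $pq\le\frac14$, this proves (10).

Let $Z_1,Z_2\in\{Z,H\}$. Splitting $M^n$ into two nearly equal powers gives $|Z_1Z_2M^n|\le2/[pq(n+1)]$. Apply these bounds to $A=M^nA+\sum_{l<n}M^lF$ with $n=\lceil1/\Lambda\rceil$. The result is

$$\|Z_1A\|\le10\sqrt{\Lambda/(pq)}\,\|A\|,\qquad \|Z_1Z_2A\|\le c\,\Lambda\ln(1/\Lambda)\,\|A\| .\tag{11}$$

*Composition of shifts.* Write $B\equiv B'$ if $\|(B-B')A\|\le c\Lambda\ln(1/\Lambda)\|A\|$. This relation survives multiplication by a measure of bounded total variation. By (9) and (11), $M\equiv1$ and $Z^2\equiv ZH\equiv H^2\equiv0$.

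Fourier transformation verifies that $T_s-1=HB_s$, where $B_s=1-T_s+\int_0^sT_x\,dx$. Using this identity twice,

$$T_s=1+sH+H^2\Big(\int_0^sB_x\,dx-B_s\Big)\equiv1+sH .$$

In particular $R\equiv T_1$. Therefore

$$UT_1\equiv X=M-qZ\equiv1-qZ,\qquad VT_2\equiv Y=M+pZ\equiv1+pZ .$$

The operators on the left are invertible isometries, and their inverses are equivalent to $1+qZ$ and $1-pZ$. Multiplying the factors,

$$(UT_1)^a(VT_2)^bT_s\equiv1+d_{ab}Z+sH .$$

By (9), $T_{-1}C$ equals $A$ to the same accuracy. Hence

$$(UT_1)^a(VT_2)^bT_{s-1}C=A+d_{ab}ZA+sHA+O\big(\Lambda\ln(1/\Lambda)\|A\|\big).$$

The squared modulus of the left side is $\kappa^{-2}I_s(t-\theta_{ab}-s)$. Taking squared moduli and using (11) proves (8), with $u=2\operatorname{Re}(\bar A\,ZA)$ and $v=2\operatorname{Re}(\bar A\,HA)$. ∎

## IV. Anticipating time

Following [6], let $Q(\theta)$ be the variance in time of $\arctan[I_s(t-\theta)/I_m(t)]$. The residual error of the dip at $\theta_{ab}$ is

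$$D_{ab}=\min_{|s|\le n_0}\sqrt{Q(\theta_{ab}+s)} .$$

**Theorem 2.** *In the setting of Theorem 1, suppose that $\liminf I_m\ge c_0\|I_m\|>0$. Up to errors $O(\Lambda\ln(1/\Lambda))$, with constants depending only on $p,n_0,c_0,\kappa$,*

$$D_{00}=0,\qquad q\sqrt{Q(\theta_{01})}=p\sqrt{Q(\theta_{10})},\tag{12}$$

$$D_{ab}\le\Big|\frac{d_{ab}}{d_{a'b'}}\Big|\,D_{a'b'}\qquad\text{if }|d_{ab}|\le|d_{a'b'}|\ne0 .\tag{13}$$

*Without the lower bound on $I_m$, the same holds with $\sqrt{Q(\theta)}$ replaced by the root mean square of $[\kappa^{-2}I_s(t-\theta)-I_m(t)]/\|I_m\|$.*

*Proof.* Insert (8) into the arctangent and expand. To the stated accuracy, $\sqrt{Q(\theta_{ab}+s)}$ is the standard deviation of

$$\frac{\kappa^2}{1+\kappa^4}\,\frac{d_{ab}u+sv}{I_m}.$$

This is a seminorm of the pair $(d_{ab},s)$. Since $d_{00}=0$, $d_{01}=p$ and $d_{10}=-q$, (12) follows. If $s'$ is optimal for $(a',b')$, the choice $s=s'd_{ab}/d_{a'b'}$ gives (13). The last assertion follows from (8) in the same way. ∎

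The dips are thus ranked by $|d_{ab}|$. The lag has $d_{00}=0$, which accords with the prevalence of lag orientation reported in [6].

*The two zones.* Let $\tau>\tau_c$ and consider $0<\theta_{ab}<\tau+\tau_c$. Exactly one of $a,b$ is then positive, so $|d_{ab}|=|a|q+|b|p$. The least value is $p$, attained at $\theta_{01}$, or $q$, attained at $\theta_{10}$. Moreover $p<q$ is equivalent to $g>2\gamma$. Apart from the response time, the favoured anticipating time is therefore

$$\tau_a=\begin{cases}\tau_c,&\eta_{ms}\eta_{sm}>2\gamma^2,\\[2pt] \tau-\tau_c,&\eta_{ms}\eta_{sm}<2\gamma^2.\end{cases}\tag{14}$$

The couplings enter only through their product. This gives the symmetry observed in [6], although Eqs. (1)–(3) do not have it.

*Longer times.* We have $d_{ab}=b-(a+b)q$. As $a+b$ increases, the record minima of $|d_{ab}|$ occur when $b/(a+b)$ is a convergent of the continued fraction of $q$ [17]. For example, $\theta_{11}\approx\tau+\tau_c$ ranks above both times in (14) when $\frac34<\eta_{ms}\eta_{sm}/\gamma^2<6$. If $q=b/(a+b)$ exactly, anticipation by $\theta_{ab}$ obeys the same error bound as the lag.

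Theorem 2 decides between two dips only when their errors exceed the remainder, and it compares only shifts near the $\theta_{ab}$. Some such restriction is unavoidable for general solutions, because steady emission has $Q\equiv0$. The next section gives states for which both restrictions disappear.

## V. Attracting and chaotic states with the selected time

**Theorem 3.** *Take $\alpha=3$ and $\epsilon=0.1$, as in [6]. Fix any $\gamma,\eta_{ms},\eta_{sm}>0$, any $k>g$ and an integer $n_0\ge1$. For every large integer $K$, the remaining parameters can be chosen with $\tau/(2\tau_c)=(2K+1)/(2K+3)$ and $\delta\asymp K^{-2}$ so that the conclusions below hold on*

(i) *a nonempty open set of solutions.*

*With another such choice they hold on*

(ii) *a compact invariant set of positive topological entropy.*

*For bounded $a,b,s$, as $K\to\infty$,*

$$Q(\theta_{ab}+s)=\delta\,[\,W(d_{ab},s)+o(1)\,].\tag{15}$$

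*Here $W$ is a quadratic form whose eigenvalues lie between positive constants independent of $K$ and of the solution. Every global minimum point of $Q$ on $0<\theta\le2n_0\tau_c$ lies within $O(1)$ of a $\theta_{ab}$ that minimizes $|d_{ab}|$ subject to $1\le a+b\le n_0$.*

In the construction $\theta_{01}-\theta_{10}\asymp K$, so the two times are well separated, and $n_0=1$ gives (14). Equation (15) also shows that the order $\sqrt\delta$ in Section III cannot be improved.

*Proof.* We bring four modes to threshold, reduce the dynamics to their amplitudes, find the two kinds of state, and evaluate $Q$.

**Four modes at threshold.** At the non-lasing state $f_i=(1+i\alpha)\delta$. A rotation of the frame removes the imaginary part and changes only the free phases $\phi_1,\phi_2$. The carriers contribute the root $-1/\tau_n$. The other characteristic roots solve $pX+qY=1$, where now

$$X=\frac{e^{i\phi_1-\lambda\tau}}{1+\lambda-\delta},\qquad Y=\frac{e^{i\phi_2-2\lambda\tau_c}}{(1+\lambda-\delta)^2}.$$

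With parameters $w,\hat\delta>0$, set

$$h=\frac1{K+q+\frac12},\quad L=\frac{2\pi}{wh^2},\quad \tau=(1-qh)L,\quad 2\tau_c=(1+ph)L,\quad \delta=h^2\hat\delta .$$

Let $\Omega=(wh-\pi/L,\ wh+\pi/L)$. Direct multiplication gives

$$(a\tau+2b\tau_c)\,\Omega=2\pi\big[a(K,K+1)+b(K+1,K+2)\big]+\pi h\,d_{ab}\,(-1,1).\tag{16}$$

The two integer vectors form a basis of $\mathbb Z^2$.

Take two more parameters $\hat\omega,\hat\zeta$. For $l\in(\mathbb Z+\frac12)^2$ put $\omega_l=h\hat\omega+l\cdot\Omega$ and $\zeta_l=h\hat\zeta+\pi h(l_2-l_1)$. Choose the phases so that

$$\phi_1=\omega_l\tau+q\zeta_l,\qquad \phi_2=2\omega_l\tau_c-p\zeta_l\pmod{2\pi}$$

for one $l$. By (16) this then holds for all $l$. The substitution $\lambda=i\omega_l[1-(1+q)/L]+h^2\nu/L$ gives

$$\begin{aligned}\ln X&=iq\zeta_l+[i(1+q)\omega_l-h^2\nu](1-qh)-\ln(1+\lambda-\delta),\\ \ln Y&=-ip\zeta_l+[i(1+q)\omega_l-h^2\nu](1+ph)-2\ln(1+\lambda-\delta).\end{aligned}\tag{17}$$

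For fixed $l$, the function $h^{-2}(pX+qY-1)$ is analytic at $h=0$. Its value there is $\nu_l^0-\nu$, where

$$\nu_l^0=(1+q)\hat\delta-\tfrac12(1+q)x_l^2-\tfrac12pq\,(x_l+y_l)^2,$$

with $x_l=\hat\omega+w(l_1+l_2)$ and $y_l=\hat\zeta+\pi(l_2-l_1)$. So each $l$ gives one simple root $\lambda_l$, with $\nu=\nu_l^0+O(h)$ analytic in the parameters.

There are no other roots with $\operatorname{Re}\lambda\ge0$. Such a root has $|X|,|Y|\le1+O(h^2)$. The equation $pX+qY=1$ then forces $|X|=1+O(h^2)$ and $X,Y=1+O(h)$. Hence $\lambda=O(h)$, and the principal logarithms satisfy $p\ln X+q\ln Y=O(h^2)$. By the basis property, (17) gives these principal values for exactly one $l$. The weighted sum and the difference of the two lines show that $\omega_l/h$, $\nu$ and $\zeta_l/h$ are bounded. The root is therefore one of those already found.

Now take $\hat\omega=\hat\zeta=0$ and $w^2=\pi^2pq/(1+q+pq)$. The $l_1l_2$ term of $\nu^0_l$ vanishes, so $\nu_l^0$ is largest exactly at the four points $(\pm\frac12,\pm\frac12)$. Choose $\hat\delta$ to make this maximum zero.

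On these four points, the derivatives of $\nu_l^0$ with respect to $\hat\delta,\hat\omega,\hat\zeta,w$ span the functions $1,l_1,l_2,l_1l_2$. By the implicit function theorem, for large $K$ there is a unique nearby parameter point at which the four roots are imaginary. All other roots are stable there. Uniqueness and complex conjugation force $\hat\omega=\hat\zeta=0$ at that point, so $\lambda_{-l}=-\lambda_l$.

Label the points $\pm(\frac12,\frac12)$ by $\pm$, and the other two by $1,2$. For any real $\mu_l$ and small $r>0$, we can move the parameters so that $\operatorname{Re}\lambda_l=r\mu_l$. Since $\nu_l^0$ is real and $\omega_++\omega_-=\omega_1+\omega_2$, the mismatch $\operatorname{Im}(\lambda_++\lambda_--\lambda_1-\lambda_2)$ is then $O(hr)$.

**Mode equations.** The ratio of the delays is fixed, so rescaling time turns $w$ into an ordinary coefficient. The centre manifold theorem [18] gives a smooth, locally attracting manifold that respects the optical phase symmetry. Its coordinates are the four mode amplitudes $z_l$.

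Choose $\tau_n=\sigma/(wh)$ with $\sigma>0$. As $K\to\infty$, the products $\omega_l\tau_n$ tend to $\sigma_\pm=\pm\sigma$ and $\sigma_1=\sigma_2=0$. By (3), an intensity component of frequency $x/\tau_n$ changes the gain by $-j\chi(x)$ times itself, where

$$\chi(x)=\epsilon+\frac1{1+ix}.$$

The characteristic matrix of (4) has right and left null vectors $(1,1)+O(h)$ and $(1,q)+O(h)$. Its $\lambda$-derivative between them is $L(1+O(h))$. The resonant cubic coefficients are therefore $-c_K(1+i\alpha)(\chi+O(h))$, with $c_K=kj(1+q\kappa^2)/(gL)$.

The critical frequencies are asymptotic to $\pm wh$ and $\pm\pi/L$, so the only nontrivial cubic resonance is the one noted above. Remove the nonresonant terms, divide the amplitudes by $\sqrt{r/c_K}$, and use the time $rt$. We obtain

$$\dot z_l=\mu_lz_l-(1+i\alpha)\sum_{l'-l''+l'''=l}\chi(\sigma_{l'}-\sigma_{l''})\,z_{l'}\bar z_{l''}z_{l'''} .\tag{18}$$

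Two terms are omitted here. One is an error that tends to zero when first $r\to0$ and then $K\to\infty$. The other is a fast rotation within the three-torus of phase changes that fix $\arg(z_+z_-\bar z_1\bar z_2)$. Equation (18) commutes with this torus, and we call its five-dimensional quotient the reduced system.

Put $P_l=|z_l|^2$. Without the four-wave term, $\dot P_l=2P_l(\mu_l-\sum_{l'}S_{ll'}P_{l'})$, where

$$S_{ll}=1.1,\qquad S_{ll'}=1.2+\frac{1+3(\sigma_l-\sigma_{l'})}{1+(\sigma_l-\sigma_{l'})^2}\quad(l\ne l').$$

The asymmetry of $S$ is the Bogatov effect [19]. Beating states of two modes are known for a single laser with feedback [20].

**Attracting states.** Take $\sigma=1$. For the modes $(-,1,+)$,

$$S=\begin{pmatrix}1.1&0.2&0.2\\3.2&1.1&0.2\\2.6&3.2&1.1\end{pmatrix}.$$

Choose their growth rates so that $P=(1,9,1)$ is an equilibrium. The characteristic polynomial of $-\mathrm{diag}(P)S$ is $x^3+12.1x^2+10.95x+13.527$, which passes the Routh–Hurwitz test.

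For $\mu_2$ large and negative, the reduced system then has a nearby linearly stable equilibrium with $z_2=O(1/|\mu_2|)$. A small trapping neighbourhood of it survives the omitted error. Nearby solutions of the delay equations converge to solutions on the centre manifold. This gives the open set in (i).

**Chaotic states.** Take $\mu_1=\mu_2$, and consider the invariant subspace $z_1=z_2=y\,e^{i(\arg z_++\arg z_-)/2}$. We look for an equilibrium with $y=0$ and three zero eigenvalues.

With $x=1/(1+4\sigma^2)$, the $(-,+)$ block of $S$ has determinant $-(10x^2-6.6x+0.23)$. This has a simple zero at $x=(33+\sqrt{859})/100$, and the entries of the block are positive there. Rounded values at this zero are

$$\sigma=0.389,\qquad\chi(\sigma)=0.969-0.338i,\qquad\chi(2\sigma)=0.723-0.485i .$$

To first order in $y$, Eq. (18) gives

$$\dot y=(\rho-i\Delta)y-2(1+3i)\operatorname{Re}\chi(\sigma)\sqrt{P_-P_+}\;\bar y,$$

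where $\rho=\mu_1-S_{1-}P_--S_{1+}P_+$ and

$$\Delta=\sum_\pm P_\mp\operatorname{Im}\big\{(1+3i)[\chi(\pm\sigma)-\tfrac12\chi(\pm2\sigma)]\big\}\approx1.726P_-+1.917P_+ .$$

Let $\varrho=\sqrt{P_-/P_+}$. This linear system is nilpotent when $\rho=0$ and $1.726\varrho+1.917/\varrho\approx6.126$. We take the simple root $\varrho\approx3.20$ and choose $\mu_\pm$ to place the equilibrium there.

On the kernel of the $y$-system, $y^2/|y|^2=i(1+3i)/\sqrt{10}$. There the terms quadratic in $y$ add $-4F_\pm|y|^2$ to $\frac d{dt}\ln P_\pm$, where

$$F_\pm=S_{\pm1}-\frac{\varrho^{\pm1}}{\sqrt{10}}\operatorname{Im}\big[(1+3i)^2\chi(\pm\sigma)\big],\qquad F_-\approx0.75,\quad F_+\approx-5.5 .$$

Only the signs of $F_\pm$ will matter.

The fourth eigenvalue is negative, and the system is symmetric under $y\to-y$. On its three-dimensional centre manifold it therefore has the form [21]

$$\ddot x=r_1x-r_2\dot x+c_1x\xi+\dots,\qquad \dot\xi=-r_3\xi+c_2x^2+\dots$$

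The small coefficients $r_1,r_2,r_3$ are controlled independently by $\varrho,\mu_1,\sigma$.

Both null vectors of the $(-,+)$ block have components of opposite sign. Motion along the right null vector changes $\varrho$, so $c_1\ne0$. The left null vector is not orthogonal to $(F_-,F_+)$, so $c_2\ne0$.

Let $r_1=\vartheta^2$ and let $r_2,r_3$ be of order $\vartheta$. Scale $x,\xi$ and time by $\vartheta^{3/2},\vartheta^2$ and $\vartheta^{-1}$. The omitted terms tend to zero in $C^1$ as $\vartheta\to0$. After normalizing, and reversing time if $c_1c_2>0$, the limit is the Shimizu–Morioka system

$$\ddot x=x-\beta_1\dot x-x\xi,\qquad\dot\xi=-\beta_2\xi+x^2,$$

with $\beta_1,\beta_2$ at our disposal. Capiński, Turaev and Zgliczyński proved that it has a Lorenz attractor for an open set of these parameters [22]. Such an attractor contains a hyperbolic horseshoe [23]. Take $\beta_1,\beta_2\ne0$ in that open set. The horseshoe avoids the invariant axis $x=\dot x=0$, so $y\neq0$ on it.

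The direction transverse to our subspace is also hyperbolic. Indeed, by (18),

$$\tfrac d{dt}(P_1-P_2)=2[\rho-1.1(P_1+P_2)](P_1-P_2),$$

and the rate is $-r_2+O(\vartheta^2)$. Fix a small $\vartheta$. The reduced system then has a horseshoe. On a Poincaré section we may thus choose two disjoint boxes, each of which an iterate of the return map stretches across both.

In the full system this map also depends on the three fast phases, but it stays uniformly close to the reduced one. Fix the initial phases and a finite sequence of boxes. Regard the successive points in the boxes as unknowns, so that the later phases are continuous functions of them. The orbit equations of the reduced map have nonzero Brouwer degree [24]. The perturbation creates no boundary solutions, whatever the length of the sequence, so the degree is unchanged.

Every finite sequence is therefore realized, and by compactness every two-sided infinite sequence is realized too. These orbits form the set in (ii).

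**The quality function.** For $\Theta$ on the two-torus put $J(\Theta,z)=|\sum_lz_le^{-il\cdot\Theta}|^2$. In both cases one amplitude exceeds the sum of the others, so $J$ is bounded below by a positive constant. The Fourier coefficients of $J$ along the two axes are $z_+\bar z_1+z_2\bar z_-$ and $z_+\bar z_2+z_1\bar z_-$. They are bounded away from zero, because in each one term dominates.

For each mode, $C/A=(1+\lambda_l-\delta)^{-1}=e^{-i\omega_l}+O(h^2)$. Choose $r$ small enough in terms of $K$. Then, for $\theta=O(L)$,

$$\frac{I_s(t-\theta)}{I_m(t)}=\kappa^2\frac{J(\Theta,z(t))}{J(0,z(t))}+O(h^2),\qquad \Theta=\Big(1-\frac{1+q}L\Big)(\theta+\tau_c+1)\,\Omega .\tag{19}$$

During a time of order $L$, the two beat phases pass within $O(h)$ of every point of the torus, while the slow variables change by $o(1)$. Every limit of the time-averaged distribution of $z$ as $K\to\infty$ is therefore invariant under the torus, up to the common phase.

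For such a distribution, the nonzero Fourier coefficients show that the ratio $J(\Theta,z)/J(0,z)$ is constant only if $\Theta\in2\pi\mathbb Z^2$. They also show that no directional derivative of this ratio at $\Theta=0$ is constant. By compactness, for large $K$,

$$\sqrt{Q(\theta)}\ge c\operatorname{dist}(\Theta,2\pi\mathbb Z^2)-O(h^2),\qquad c>0.\tag{20}$$

At $\theta=\theta_{ab}+s$, Eq. (16) gives

$$\Theta=\pi h\,d_{ab}(-1,1)+wh\,(d_{ab}+s)(1,1)+O(h^2)\pmod{2\pi}.$$

Expanding (19) and using (20) proves (15).

In particular, the global minimum of $Q$ is $O(h^2)$. By (20), at a minimum point $\Theta$ lies within $O(h)$ of a point of $2\pi\mathbb Z^2$. Write that point in the basis of (16). This defines integers $a,b$ for which $d_{ab}$ and $\theta-a\tau-2b\tau_c$ are bounded.

Since $a\tau+2b\tau_c=L(a+b+hd_{ab})$, the integers $a,b$ are bounded too, once the offset $\tau_c+1$ in (19) is included. Explicitly, the bounded quantity is $\theta+\tau_c-a\tau-2b\tau_c$, so that $\theta=\theta_{ab}+O(1)=L(a+b-\frac12+O(h))$. The condition $0<\theta\le2n_0\tau_c$ then means $1\le a+b\le n_0$.

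Finally, $\min_sW(d,s)$ is a positive multiple of $d^2$, and the admissible values of $|d_{ab}|$ form a fixed discrete set. For large $K$ the minimum therefore occurs at the least of them. ∎
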